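\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.13in]{geometry}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\X}{{\mathcal{X}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy
\title{Lists of size two increase\\the zero-error capacity of the pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the zero-error capacity of Shannon's pentagon channel increases as soon as the decoder may output two codewords. For large $n$, the $n$-th strong power of the pentagon has induced triangle-free subgraphs on more than $2.2363^n$ vertices, whereas $\sqrt5=2.23606\ldots$ More generally, consider a symmetric channel whose zero-error capacity is attained at a finite length, and let $d$ be the largest number of inputs sharing an output. We prove that if lists of any size increase the capacity, then lists of size $d$ already do. We also extend Lov\'asz's upper bound to list decoding. The extension determines the list-decoding capacity of Kneser graphs for every list size below $d$, and shows that $d$ is best possible.
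\end{abstract}

\section{Introduction}

Consider a discrete memoryless channel with an input alphabet $\X$ of size $q$. Input symbols $a_1,\ldots,a_r$, not necessarily distinct, are \emph{confusable} if some output has positive probability under each of them. Words $x_1,\ldots,x_r\in\X^n$ are confusable if their symbols are confusable in every coordinate. A set $C\subseteq\X^n$ is an \emph{$L$-code} if no $L+1$ distinct words of $C$ are confusable, that is, if it can be decoded without error using lists of size $L$. We reserve the name \emph{zero-error code} for the case $L=1$. Let $M_L(n)$ be the largest size of an $L$-code of length $n$, and put
$$
\Theta_L=\limsup_{n\to\infty}M_L(n)^{1/n}\,.
$$
The zero-error capacity with list size $L$ is $\log_q\Theta_L$.

The number $\Theta_1$ is the Shannon capacity of the confusability graph~\cite{shannon}. Elias~\cite{elias} proved that
\begin{equation}\label{eq:elias}
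\Theta_1\leq\Theta_2\leq\cdots\leq\alpha^*\,,\qquad \lim_{L\to\infty}\Theta_L=\alpha^*\,.
\end{equation}
Here $\alpha^*$ is the fractional packing number, the largest total of non-negative weights on $\X$ that give each confusable set weight at most one. The individual terms in~\eqref{eq:elias} are much less understood than their limit. For instance, if the confusable sets are those with fewer than $k$ elements, then $(k-1)$-codes are $(q,k)$-hash codes, and finding $\Theta_{k-1}$ is the perfect hashing problem~\cite{fredman-komlos,korner-marton}.

The simplest examples are the typewriter channels, in which the input $a$ is received as $a$ or $a+1$ modulo $q$. For even $q$ all terms in~\eqref{eq:elias} equal $q/2$. For $q=3$ the $2$-codes are the trifferent codes, and both of the classical bounds $(9/5)^{1/4}\leq\Theta_2\leq3/2$ have recently been improved; see~\cite{yuan-zhu,bhandari-khetan} for the lower bound and~\cite{girardi} for the upper one. For $q=5$ we obtain the \emph{pentagon}. Its $2$-codes are the vertex sets of induced triangle-free subgraphs of the strong powers of the $5$-cycle. Shannon's code of length two~\cite{shannon} and Lov\'asz's theorem~\cite{lovasz} give $\Theta_1=\sqrt5$, and hence
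\begin{equation}\label{eq:known}
\sqrt5\leq\Theta_2\leq5/2\,.
\end{equation}
Della Fiore and Dalai~\cite[Sec.~IV]{dellafiore-dalai} proposed this as an open problem, and reported that they knew of no improvement on either side of~\eqref{eq:known}. To our knowledge none has appeared since, so it was not known whether a list of size two is of any use on this channel. Random coding with uniform symbols and expurgation~\cite{elias} gives
$$
\Theta_L\geq 5\,\bigl(2^{L+1}-1\bigr)^{-1/L}\,,
$$
which is about $1.89$ for $L=2$ and first exceeds $\sqrt5$ at $L=7$.

In this paper we prove that the first inequality in~\eqref{eq:known} is strict:
$$
\Theta_2>2.2363>\sqrt5\,.
$$
Our codes are obtained from a union of exponentially many optimal zero-error codes. We then show that the pentagon is one case of a general phenomenon. Call a channel \emph{symmetric} if some group of permutations acts transitively on $\X$ and preserves the family of confusable sets. If $d$ is the largest size of a confusable set, averaging over the group gives $\alpha^*=q/d$. For every symmetric channel whose capacity $\Theta_1$ is attained by a code of finite length, we prove that
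$$
\text{either}\quad \Theta_1=\alpha^*\qquad\text{or}\qquad \Theta_d>\Theta_1\,.
$$
The main tool is a hat guessing game, which lets us choose $d+1$ codes in advance with the same effect as choosing each one after seeing a word from each of the previous ones.

In the other direction, we give a Lov\'asz-type upper bound on $\Theta_L$ for arbitrary channels. Consider the Kneser graph on the $t$-subsets of an $m$-set, whose Shannon capacity was also determined in~\cite{lovasz}. If $m>2t$, $t\nmid m$ and $d=\lfloor m/t\rfloor$, our two results combine to give
$$
\binom{m-1}{t-1}=\Theta_1=\cdots=\Theta_{d-1}<\Theta_d\,.
$$
We do not determine $\Theta_2$ for the pentagon, and we do not improve the upper bound in~\eqref{eq:known}.

Section~\ref{sec:pentagon} treats the pentagon by means of an explicit construction that can be checked by hand. Section~\ref{sec:general} contains the lower and upper bounds for general channels, and Section~\ref{sec:open} lists the questions that remain.

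\section{The Case of the Pentagon}
\label{sec:pentagon}

We say that sets $Z_0,\ldots,Z_L\subseteq\X^\ell$ are \emph{incompatible} if no words $z_0\in Z_0,\ldots,z_L\in Z_L$ are confusable. We first show, for any channel, that incompatibility yields a gain in rate. We then find incompatible sets for the pentagon.

\subsection{Concatenation}

As in~\cite{korner-marton}, we use a random outer code. Here, however, each outer symbol is replaced by a whole zero-error code rather than by a single word.

\begin{lemma}\label{lem:concat}
Let $L\geq2$ and let $Z_0,\ldots,Z_L$ be zero-error codes of length $\ell$, each of size $K$. Suppose that $G,Z_1,\ldots,Z_L$ are incompatible for some non-empty $G\subseteq Z_0$, and put
$$
p=\frac{|G|}{K}\cdot\frac{L!}{(L+1)^{L+1}}\,.
$$
Then $M_L(\ell m)\geq\frac{1}{2L}K^m\lfloor(1-p)^{-m/L}\rfloor$ for every $m\geq1$. In particular,
$$
\Theta_L\geq K^{1/\ell}(1-p)^{-1/(\ell L)}>K^{1/\ell}\,.
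$$
\end{lemma}

\begin{IEEEproof}
Let $M=\lfloor(1-p)^{-m/L}\rfloor$ and choose $u^1,\ldots,u^M$ independently and uniformly in $\{0,\ldots,L\}^m$. For each $j$, the product
$$
Z^{(j)}=Z_{u^j_1}\times\cdots\times Z_{u^j_m}
$$
is a zero-error code of size $K^m$. Consider the pairs $(j,x)$ with $x=(x_1,\ldots,x_m)\in Z^{(j)}$. Call such a pair \emph{good} if, for every set $J$ of $L$ indices other than $j$, there is a position $i$ with
\begin{equation}\label{eq:good}
u^j_i=0\,,\qquad x_i\in G\,,\qquad \{u^{j'}_i: j'\in J\}=\{1,\ldots,L\}\,.
\end{equation}
Fix $j$ and $J$, and let $x$ be uniform in $Z^{(j)}$. Then~\eqref{eq:good} holds with probability $p$, independently for each $i$. So $(j,x)$ fails to be good with probability at most
$$
\binom{M-1}{L}(1-p)^m\leq\frac1{L!}\leq\frac12\,.
$$
We can therefore fix $u^1,\ldots,u^M$ so that at least $MK^m/2$ pairs are good.

The words of any $L+1$ distinct good pairs are not confusable. Indeed, if two of the pairs have the same index $j$, their words are distinct elements of the zero-error code $Z^{(j)}$. If all indices are different, then~\eqref{eq:good} gives a position at which the $L+1$ words have one block in each of $G,Z_1,\ldots,Z_L$. It follows that the words of the good pairs form an $L$-code. Since copies of one word are confusable, it also follows that each word occurs in at most $L$ good pairs. The code thus has at least $MK^m/(2L)$ words.
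\end{IEEEproof}

\subsection{Three Codes of Length Eight}

Let now $\X=\F_5$. Two symbols are confusable when their difference lies in $\{0,\pm1\}$. The only symbols confusable with both $a$ and $a+1$ are $a$ and $a+1$ themselves. Shannon's code and its cosets are
$$
S_c=\{(a,2a+c):a\in\F_5\}\,,\qquad c\in\F_5\,.
$$
They are zero-error codes, because for $e\neq0$ one of $e$ and $2e$ equals $\pm2$. The five cosets partition $\F_5^2$, so any four points of $\F_5^2$ are avoided by one of them.

Unions of cosets of powers of $S_0$ were used in~\cite{dalai-polyanskiy} to construct codes of rate above $1/2$ with large distance. They are the first thing to try in Lemma~\ref{lem:concat}. An output of length two comes from only four inputs, so the five cosets are incompatible and $\Theta_4>\sqrt5$. However, each coset reaches $20$ of the $25$ outputs, so any four cosets have an output in common. To bring the list size down to two, we pair the coordinates differently in the different codes. In one of the codes the pairing will depend on the codeword.

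We start at length four with
$$
B=\{(a,3a,b,2b):a,b\in\F_5\}\,,\qquad D=\{(a,b,2a,2b):a,b\in\F_5\}\,.
$$
Each is $S_0\times S_0$ with its coordinates permuted, and so is a zero-error code of size $25$. The code $B$ contains the four words
$$
G_0=\{\pm(2,1,3,1),\ \pm(1,3,1,2)\}\,.
$$
To each $a\in\F_5$ we assign a coordinate $j(a)$ and a set $E_a$ as follows:
$$
\begin{array}{c|ccccc}
a & 0 & 1 & 2 & 3 & 4\\ \hline
j(a) & 3 & 4 & 3 & 3 & 4\\
E_a & \{1,2\} & \{1,2\} & \{1,2\} & \{3,4\} & \{3,4\}
\end{array}
$$

\begin{lemma}\label{lem:force}
Let $x\in G_0$, $z\in D$ and $y=(a,2a,y_3,y_4)\in\F_5^4$ be confusable. Then $y_{j(a)}\in E_a$.
\end{lemma}

\begin{IEEEproof}
The pairs $(y_1,y_2)$, $(z_1,z_3)$ and $(z_2,z_4)$ all lie in $S_0$, and each is confusable with the corresponding pair of symbols of $x$. For two of the words of $G_0$, this leaves the following possibilities:
$$
\begin{array}{c|c|c|c}
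x & (y_1,y_2) & (z_1,z_3) & (z_2,z_4)\\ \hline
(2,1,3,1) & (3,1),\ (1,2) & (1,2),\ (2,4) & (0,0),\ (1,2)\\
(1,3,1,2) & (2,4),\ (1,2) & (0,0),\ (1,2) & (3,1),\ (4,3)
\end{array}
$$
We now use that $y$ and $z$ are confusable.
\begin{itemize}
\item First row, $a=3$. Then $z_1\neq1$, so $\{x_3,z_3\}=\{3,4\}$.
\item First row, $a=1$. Then $y_2=2$ and $z_2\neq0$, so $\{x_4,z_4\}=\{1,2\}$.
\item Second row, $a=2$. Then $z_1\neq0$, so $\{x_3,z_3\}=\{1,2\}$.
\item Second row, $a=1$. Then $y_2=2$ and $z_2\neq4$, so $\{x_4,z_4\}=\{1,2\}$.
\end{itemize}
In every case $a\neq0$ and $\{x_{j(a)},z_{j(a)}\}=E_a$. The symbol $y_{j(a)}$ is confusable with both elements of $E_a$, so it belongs to $E_a$. The other two words of $G_0$ are handled by negating $x$, $y$ and $z$, since $j(-a)=j(a)$ and $E_{-a}=-E_a$ for $a\neq0$.
\end{IEEEproof}

Thus the first symbol of $y$ identifies a later coordinate, and two values to which that coordinate is confined. With two copies of this configuration, a pair of coordinates is confined to four points, and a coset of Shannon's code can avoid them.

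\begin{theorem}\label{th:pentagon}
For the pentagon,
$$
\Theta_2\geq\sqrt5\left(1-\frac{32}{16875}\right)^{-1/16}>2.2363>\sqrt5=\Theta_1\,.
$$
Moreover, $M_2(n)>2.2363^n$ for all sufficiently large $n$.
\end{theorem}

\begin{IEEEproof}
For $a,a'\in\F_5$, choose $c(a,a')$ such that $S_{c(a,a')}$ is disjoint from $E_a\times E_{a'}$. Let $A$ be the set of words $(y,y')\in\F_5^4\times\F_5^4$ for which, with $a=y_1$ and $a'=y_1'$,
$$
y_2=2a\,,\qquad y_2'=2a'\,,\qquad
\bigl(y_{j(a)},y'_{j(a')}\bigr)\in S_{c(a,a')}\,,\qquad
\bigl(y_{7-j(a)},y'_{7-j(a')}\bigr)\in S_0\,.
$$
There are $25$ words for each $(a,a')$, so $|A|=625$. Words with different $(a,a')$ are distinguished by the first two coordinates of one of the halves. Words with the same $(a,a')$ form, on the other four coordinates, a product of two cosets of $S_0$. Hence $A$ is a zero-error code, as are $B\times B$ and $D\times D$.

Suppose that $(x,x')\in G_0\times G_0$, $(y,y')\in A$ and $(z,z')\in D\times D$ were confusable. Lemma~\ref{lem:force}, applied to both halves, would give $(y_{j(a)},y'_{j(a')})\in E_a\times E_{a'}$, against the choice of $c(a,a')$. So we can apply Lemma~\ref{lem:concat} with $L=2$, $\ell=8$, $K=625$ and
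$$
Z_0=B\times B\,,\qquad Z_1=A\,,\qquad Z_2=D\times D\,,\qquad G=G_0\times G_0\,.
$$
Here $p=\frac{16}{625}\cdot\frac2{27}=\frac{32}{16875}$, and $\sqrt5\,(1-p)^{-1/16}\geq\sqrt5\,(1+p/16)>2.23633$. The last assertion follows because $M_2(n)$ is non-decreasing in $n$.
\end{IEEEproof}

\begin{remark}
The usual random coding bound cannot give Theorem~\ref{th:pentagon}, whatever distribution on blocks is used. If three independent samples $x,y,z$ from a distribution on $\F_5^\ell$ are confusable with probability $P$, that bound reads $\Theta_2\geq P^{-1/(2\ell)}$. We claim that $P\geq5^{-\ell}$.

Let $\varphi=(\sqrt5-1)/2$. Define $v$ and $u$ on $\F_5$ by $v(0)=1$, $v(\pm1)=\varphi$, $u(\pm1)=\pm\varphi$, and zero elsewhere. The entries of $vv^T+uu^T$ lie in $[0,1]$, and the entry $(b,c)$ vanishes unless $0,b,c$ are confusable. Also, the circulant matrix with entries $v(b-a)-1/\sqrt5$ is positive semidefinite. Taking tensor powers and using Jensen's inequality gives
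$$
P\geq\mathbb{E}_x\Bigl(\mathbb{E}_y\prod_i v(y_i-x_i)\Bigr)^2\geq\Bigl(\mathbb{E}_{x,y}\prod_i v(y_i-x_i)\Bigr)^2\geq5^{-\ell}\,.
$$
\end{remark}

\section{General Case}
\label{sec:general}

\subsection{Lower Bound}

In the code $A$, part of a codeword is used to predict what the other two words look like, and the rest of the codeword is chosen to avoid them. To do this on a general channel we use the following game.

There are $s$ players and a finite non-empty set $I$ of colors. A finite set $H$ of cards is partitioned into $H_1,\ldots,H_s$, and player $i$ holds the cards in $H_i$. An adversary colors the cards. Each player sees only the colors of his own cards, and from them he guesses the color of every other card by a fixed rule. The players win if there is a card whose color is guessed correctly by \emph{all} the players who do not hold it.

For $s=2$ this is hat guessing on a complete bipartite graph, where a winning strategy was found by Butler, Hajiaghayi, Kleinberg and Leighton~\cite{butler}. We use their device of indexing cards by functions, together with an induction on the number of players.

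\begin{lemma}\label{lem:hats}
For every $s\geq1$ and every $I$, there are sets $H_1,\ldots,H_s$ and guessing rules with which the players win for every coloring.
\end{lemma}

\begin{IEEEproof}
For $s=1$ a single card suffices, as nobody has to guess. Let $s\geq2$ and $Q=|I|$. Take disjoint copies of a winning game for players $1,\ldots,s-1$, one for each pair $(j,e)$ with $1\leq j<s$ and $1\leq e\leq Q$. For $j<s$, let $V_j$ be the set of possible \emph{hands} of player $j$, that is, of colorings of his cards in all the copies. Let $V$ be the disjoint union of $V_1,\ldots,V_{s-1}$. Give player $s$ one new card for every function $h:V\to I$.

A player $j<s$ follows his old rule in each copy. If his hand is $v$, he guesses $h(v)$ for the new card $h$.

Player $s$ sees the colors $c(h)$ of the new cards. He calls a tuple $(v_1,\ldots,v_{s-1})\in V_1\times\cdots\times V_{s-1}$ \emph{dangerous} if there is no $h$ with
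$$
h(v_1)=\cdots=h(v_{s-1})=c(h)\,.
$$
Say that two tuples are disjoint if they differ in every entry. There cannot be $Q$ pairwise disjoint dangerous tuples. Otherwise, label them with the $Q$ colors, and take a function $h$ that maps all entries of each tuple to its label. The tuple labeled $c(h)$ is then not dangerous.

Player $s$ selects a maximal family $v^1,\ldots,v^m$ of pairwise disjoint dangerous tuples, so that $m<Q$. In each copy $(j,e)$ with $e\leq m$, he assumes that the hand of player $j$ is $v^e_j$. For the cards of player $j$ in that copy he guesses the colors given by $v^e_j$. For the other cards of that copy he guesses what player $j$ would guess with this hand. In the remaining copies his guesses are arbitrary.

Let $(v_1,\ldots,v_{s-1})$ be the actual hands. If this tuple is not dangerous, the players win on one of the new cards. If it is dangerous, maximality gives $j$ and $e\leq m$ with $v_j=v^e_j$. In the copy $(j,e)$ there is a card, held by some $i<s$, that all players other than $i$ and $s$ guess correctly. Player $s$ guesses it correctly too: if $i=j$ he reads its color from $v^e_j$, and if $i\neq j$ he repeats the correct guess of player $j$.
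\end{IEEEproof}

Fix a channel and a number $\theta\geq1$. Call a zero-error code of length $n$ \emph{full} if it has exactly $\theta^n$ words. A permutation of the coordinates preserves fullness. Moreover, if $Y$ is full and $Z(y)$, $y\in Y$, are full codes of a common length, then
\begin{equation}\label{eq:fiber}
\{(y,z):y\in Y,\ z\in Z(y)\}
\end{equation}
is full. Indeed, two of its words are distinguished in the first part if they differ there, and in the second part otherwise.

An \emph{adaptive scheme} of order $r$ consists of full codes
$$
Z_1,\quad Z_2(z_1),\quad\ldots,\quad Z_r(z_1,\ldots,z_{r-1})
$$
of a common length, each of which may depend on words taken from the previous ones. A \emph{history} is a sequence $(z_1,\ldots,z_j)$ with $z_i\in Z_i(z_1,\ldots,z_{i-1})$ for all $i\leq j$. The scheme is \emph{successful} if no history of length $r$ is confusable. The next lemma says that adaptivity can be removed with no loss at all in size.

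\begin{lemma}\label{lem:adapt}
If there is a successful adaptive scheme of order $r$, then there are $r$ incompatible full codes.
\end{lemma}

\begin{IEEEproof}
Let $n$ be the length of the scheme, and write $z^{[t]}$ for the word $z$ repeated $t$ times. We prove the following claim for $j=r-1,r-2,\ldots,0$. The case $j=0$ is the lemma.

\emph{Claim.} For every history $(z_1,\ldots,z_j)$ there are $t\geq1$ and full codes $Y_{j+1},\ldots,Y_r$ of length $nt$ such that
$$
\{z_1^{[t]}\},\ldots,\{z_j^{[t]}\},Y_{j+1},\ldots,Y_r
$$
are incompatible.

If this holds for some $t$, it holds for all larger $t$, since we can append factors $Z_1$ to the codes. For $j=r-1$ we take $t=1$ and $Y_r=Z_r(z_1,\ldots,z_{r-1})$.

Let $j\leq r-2$ and assume the claim for $j+1$. Fix a history $(z_1,\ldots,z_j)$, and put $s=r-j$ and $Z=Z_{j+1}(z_1,\ldots,z_j)$. Choose a $t$ that works for all the histories $(z_1,\ldots,z_j,z)$ with $z\in Z$. Let $T=t|Z|$ and let $I=Z^T$, which is a full code. Each $v\in I$ has $t$ blocks equal to the same word $z\in Z$. On these blocks we place the $s-1$ codes that the claim provides for $(z_1,\ldots,z_j,z)$, and on each other block we place $Z_1$. This gives full codes $D_1(v),\ldots,D_{s-1}(v)$ of length $nT$ such that
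\begin{equation}\label{eq:twostep}
\{z_1^{[T]}\},\ldots,\{z_j^{[T]}\},\{v\},D_1(v),\ldots,D_{s-1}(v)\quad\text{are incompatible.}
\end{equation}

Apply Lemma~\ref{lem:hats} with $s$ players and color set $I$. Consider words $y=(y_h)_{h\in H}$ with one segment $y_h$ of length $nT$ for each card. For a player $b$, let $Y_{j+b}$ consist of the words satisfying the following two conditions.
\begin{itemize}
\item For $h\in H_b$, the segment $y_h$ lies in $I$.
\item For $h\in H_i$ with $i\neq b$, the segment $y_h$ lies in $D_e(v)$. Here $v$ is the guess of player $b$ for the card $h$ when his own cards have the colors $(y_{h'})_{h'\in H_b}$, and $e$ is the position of $b$ in the increasing list of the players other than $i$.
\end{itemize}
Up to the order of the coordinates, this code has the form~\eqref{eq:fiber}, so it is full.

Take any words $y^b\in Y_{j+b}$, $b=1,\ldots,s$. For each $i$, color each card $h\in H_i$ with $y^i_h$. By Lemma~\ref{lem:hats}, some card $h$ has a color $v$ that is guessed by all the players who do not hold it. The segments $y^1_h,\ldots,y^s_h$ then consist of $v$ and one word from each of $D_1(v),\ldots,D_{s-1}(v)$. By~\eqref{eq:twostep}, these segments and $z_1^{[T]},\ldots,z_j^{[T]}$ are not confusable. This proves the claim for $j$, with $T|H|$ in place of $t$.
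\end{IEEEproof}

It remains to find a successful scheme. We do so by forcing $d+1$ words to be pairwise distinct in some coordinate, as in a hash code.

\begin{theorem}\label{th:general}
Consider a symmetric channel with $q$ inputs whose largest confusable set has size $d$. If $Z$ is a zero-error code of length $k$ with $1\leq|Z|<(q/d)^k$, then
$$
\Theta_d>|Z|^{1/k}\,.
$$
In particular, if $\Theta_1$ is attained at a finite length, then either $\Theta_L=q/d$ for all $L\geq1$, or $\Theta_d>\Theta_1$.
\end{theorem}

\begin{IEEEproof}
For $d=1$ the channel is noiseless and the statement is clear, so let $d\geq2$ and $\theta=|Z|^{1/k}$. Apply independent uniform elements of the symmetry group to the $k$ coordinates of $Z$. The image is a full code. If $F_1,\ldots,F_k\subseteq\X$ have at most $d$ elements each, the expected number of its words in $F_1\times\cdots\times F_k$ is at most $|Z|(d/q)^k<1$. Hence every such box is avoided by some full code of length $k$.

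We construct a scheme of order $d+1$ and length $n=k^d$. Each history $(z_1,\ldots,z_j)$ with $j\geq1$ will have a set $P_j$ of $k^{d+1-j}$ coordinates, in each of which $z_1,\ldots,z_j$ are pairwise distinct. We start with $Z_1=Z^{n/k}$ and let $P_1$ contain all the coordinates.

Given a history of length $j\leq d$, split $P_j$ into $k^{d-j}$ groups of $k$ coordinates. On each group, use a full code that avoids the box with sides $F_i=\{z_{1,i},\ldots,z_{j,i}\}$. The number of coordinates outside $P_j$ is a multiple of $k$, and on them we use copies of $Z$. Let $Z_{j+1}(z_1,\ldots,z_j)$ be the product of these codes. In every group, any word $z_{j+1}$ of this product has a coordinate $i$ with $z_{j+1,i}\notin F_i$. Taking one such coordinate from each group gives $P_{j+1}$.

A history of length $d+1$ has $d+1$ distinct symbols in some coordinate, so it is not confusable. By Lemma~\ref{lem:adapt} there are $d+1$ incompatible full codes. Lemma~\ref{lem:concat}, with $G$ equal to the whole of the first code, gives $\Theta_d>\theta$. The last assertion follows from~\eqref{eq:elias} and $\alpha^*=q/d$.
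\end{IEEEproof}

A graph defines a channel whose inputs are its vertices and whose outputs are its maximal cliques. The confusable sets are then the cliques. For $q\geq4$, the $q$-cycle gives the typewriter channel.

\begin{corollary}\label{cor:trianglefree}
Consider a vertex-transitive, triangle-free, non-bipartite graph whose Shannon capacity is attained at a finite length. Then $\Theta_2>\Theta_1$.
\end{corollary}

\begin{IEEEproof}
Here $d=2$. Let $U$ be the vertex set of a cycle of odd length $g$, and let $Z$ be a zero-error code of length $k$. By averaging as above, some image of $Z$ has at least $|Z|(g/q)^k$ words in $U^k$. These words form a zero-error code for the $g$-cycle, so there are at most $\lfloor(g/2)^k\rfloor<(g/2)^k$ of them. Thus $|Z|<(q/2)^k$, and Theorem~\ref{th:general} applies.
\end{IEEEproof}

This gives a second proof that $\Theta_2>\sqrt5$ for the pentagon, though with a far smaller gain than Theorem~\ref{th:pentagon}.

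\subsection{Upper Bound}

We now show that the list size $d$ in Theorem~\ref{th:general} cannot be reduced, even for channels defined by graphs. We select confusable codewords one at a time, and apply Lov\'asz's semidefinite argument~\cite{lovasz} at each step. Recursions of this kind through the links of a hypergraph appear in the Hoffman bound of Filmus, Golubev and Lifshitz~\cite{filmus} and in the theta body of Castro-Silva, de Oliveira Filho, Slot and Vallentin~\cite{castro-silva}. The form below is designed for repeated uses of a channel, where distinct codewords may share symbols.

For a sequence $\sigma$ of input symbols, $\sigma a$ denotes $\sigma$ followed by $a$. The empty sequence is $\emptyset$.

\begin{theorem}\label{th:upper}
Consider any channel and any $L\geq1$. Suppose that to each sequence $\sigma$ of at most $L$ symbols we assign a vector $w_\sigma\in[0,1]^{\X}$ such that
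\begin{enumerate}
\item[(i)] $w_\sigma(a)=0$ unless the symbols of $\sigma a$ are confusable;
\item[(ii)] if $\sigma$ has length less than $L$, the matrix $R_\sigma(a,b)=w_\sigma(a)\,w_{\sigma a}(b)$ is symmetric, and $R_\sigma-w_\sigma w_\sigma^T$ is positive semidefinite.
\end{enumerate}
If $w_\emptyset(a)\geq1/\lambda$ for all $a$, where $\lambda>0$, then $M_L(n)\leq L\lambda^n$ for all $n$. In particular, $\Theta_L\leq\lambda$.
\end{theorem}

\begin{IEEEproof}
Let $C$ be an $L$-code of length $n$. For a sequence $\xi=(x_1,\ldots,x_j)$ of $j\leq L$ distinct codewords, put $C_\xi=C\setminus\{x_1,\ldots,x_j\}$ and
$$
W_\xi(y)=\prod_{i=1}^n w_{(x_{1,i},\ldots,x_{j,i})}(y_i)\,,\qquad S(\xi)=\sum_{y\in C_\xi}W_\xi(y)\,.
$$
Let $j<L$ and $S(\xi)>0$. The semidefinite order between positive semidefinite matrices is preserved by tensor products, so (ii) gives
$$
\sum_{y\in C_\xi}W_\xi(y)\sum_{z\in C_\xi}W_{\xi y}(z)\geq S(\xi)^2\,.
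$$
Hence the inner sum is at least $S(\xi)$ for some $y\in C_\xi$. Its term with $z=y$ is at most one, so $S(\xi y)\geq S(\xi)-1$.

Suppose that $S(\emptyset)>L$. After $L$ such steps we reach a sequence $\xi$ of $L$ distinct codewords with $S(\xi)>0$. Some further codeword $y$ then has $W_\xi(y)>0$, and by (i) these $L+1$ codewords are confusable. This is impossible, so $|C|\lambda^{-n}\leq S(\emptyset)\leq L$.
\end{IEEEproof}

\begin{remark}
The packing bound in~\eqref{eq:elias} is a special case. By linear programming duality, there is a random confusable set $F$ that contains each symbol with probability at least $1/\alpha^*$. Let $w_\sigma(a)$ be the probability that $a\in F$ given that $F$ contains the symbols of $\sigma$, or zero if this condition has probability zero. The matrix in (ii) that must be positive semidefinite is then a covariance matrix.
\end{remark}

The Kneser graph $K(m,t)$ has the $t$-subsets of $\{1,\ldots,m\}$ as vertices, two of them being adjacent when they are disjoint. For $m\geq2t$ it is regular of degree $\binom{m-t}{t}$, and its least eigenvalue is $-\binom{m-t-1}{t-1}$; see~\cite{lovasz}.

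\begin{corollary}\label{cor:kneser}
Let $m\geq2t$ and $d=\lfloor m/t\rfloor$. For the channel of $K(m,t)$,
$$
\Theta_1=\cdots=\Theta_{d-1}=\binom{m-1}{t-1}\,.
$$
If $t$ divides $m$, then $\Theta_L$ has this value for every $L$. Otherwise $\Theta_d>\binom{m-1}{t-1}$.
\end{corollary}

\begin{IEEEproof}
Put $\kappa_j=\binom{m-jt-1}{t-1}\geq1$ for $0\leq j\leq d-1$. The sets containing a fixed point form a zero-error code of length one and size $\kappa_0$, so $\Theta_1\geq\kappa_0$.

We apply Theorem~\ref{th:upper} with $L=d-1$. If $\sigma$ is not confusable, let $w_\sigma=0$. If $\sigma$ is confusable and has $j$ distinct entries, let
$$
w_\sigma(a)=
\begin{cases}
1 & \text{if $a$ is an entry of $\sigma$,}\\
1/\kappa_j & \text{if $a$ is disjoint from all entries of $\sigma$,}\\
0 & \text{otherwise.}
\end{cases}
$$
Condition (i) is clear. For (ii), let $\sigma$ be confusable of length at most $d-2$, and put $m'=m-jt\geq2t$. The entry $(a,b)$ of $R_\sigma-w_\sigma w_\sigma^T$ vanishes unless both $a$ and $b$ are disjoint from all entries of $\sigma$. Such sets form a copy of $K(m',t)$, and on it the matrix equals
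$$
\frac1{\kappa_j}\left(\mathrm{Id}+\frac{N}{\kappa_{j+1}}-\frac{J}{\kappa_j}\right),
$$
where $N$ is the adjacency matrix and $J$ is the all-one matrix. The all-one vector is an eigenvector of the matrix in parentheses, with eigenvalue
$$
1+\frac{\binom{m'-t}{t}}{\binom{m'-t-1}{t-1}}-\frac{\binom{m'}{t}}{\binom{m'-1}{t-1}}=1+\frac{m'-t}{t}-\frac{m'}{t}=0\,.
$$
On its orthogonal complement the eigenvalues are non-negative, because the least eigenvalue of $N$ is $-\kappa_{j+1}$. Hence (ii) holds and $\Theta_{d-1}\leq\kappa_0$.

Finally, the channel is symmetric, its largest confusable sets have size $d$, and $q/d=\kappa_0\,m/(td)$. This equals $\kappa_0$ if $t$ divides $m$, and exceeds it otherwise. The last two assertions follow from~\eqref{eq:elias} and Theorem~\ref{th:general}.
\end{IEEEproof}

For example, the Petersen graph $K(5,2)$ has $\Theta_1=4<\Theta_2$, while $K(7,2)$ has $\Theta_1=\Theta_2=6<\Theta_3$.

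\section{Related Open Problems}
\label{sec:open}

For the pentagon we now have $2.2363<\Theta_2\leq5/2$, and it remains open whether the second inequality is strict. Theorem~\ref{th:upper}, applied to this channel with $L=2$, cannot decide the question. Testing (ii) for $\sigma=a$ on the indicator of $\{a-1,a+1\}$ gives $w_a(a-1)+w_a(a+1)\leq1$, and so $\sum_b w_a(b)\leq2$. Testing (ii) for $\sigma=\emptyset$ on the all-one vector then gives $\sum_a w_\emptyset(a)\leq2$, which forces $\lambda\geq5/2$. The recent proof for $q=3$ in~\cite{girardi} uses a Sidon property of trifferent codes, for which we know no counterpart here.

The case of linear codes, singled out in~\cite{dellafiore-dalai}, is also open in both directions. Our construction lets the pairing of the coordinates vary from word to word, and we do not know whether a linear $2$-code over $\F_5$ can have asymptotic rate above $1/2$.

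Finally, we do not know whether the dichotomy in Theorem~\ref{th:general} needs the capacity to be attained. Lemma~\ref{lem:adapt} increases the length enormously, so the gain obtained from a nearly optimal code may be smaller than its gap to capacity. For each odd $q\geq7$, Corollary~\ref{cor:trianglefree} shows that either lists of size two increase the capacity of the $q$-input typewriter channel, or the Shannon capacity of the $q$-cycle is not attained at any finite length.

\end{document}
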